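\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\add}{{\rm add}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\title{On the Auslander--Reiten conjecture for degenerations of symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Auslander--Reiten conjecture predicts that stably equivalent algebras
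have equally many non-projective simple modules. We consider it for stable
equivalences of Morita type over an algebraically closed field of
characteristic zero. We prove that if a symmetric algebra without simple
blocks satisfies the conjecture, then so does each of its symmetric
degenerations. As a consequence, the conjecture holds for symmetric
degenerations of representation-finite algebras, positively graded algebras
and trivial extensions without simple blocks, and for all algebras with such
a Frobenius part. These degenerations need not admit any non-trivial grading.
The general conjecture is not settled here.
\end{abstract}

\section{Introduction}

A conjecture of Auslander and Reiten (see the list at the end of \cite{ARS})
says that stably equivalent Artin algebras have the same number of
non-projective simple modules. It is different from their conjecture on
self-extensions, which was recently disproved \cite{OAI}.
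Mart\'{\i}nez-Villa proved it for representation-finite algebras \cite{MV1}
and reduced it to self-injective algebras \cite{MV2}. It is also known for
special biserial algebras \cite{Po,AZ} and for some further classes
\cite{XZ}; see \cite{CX} for a recent discussion. For stable equivalences of
Morita type, Liu, Zhou and Zimmermann showed that it amounts to the
invariance of the dimension of the zeroth Hochschild homology \cite{LZZ}, and
Hu and Xi lifted such equivalences to derived equivalences when the Frobenius
parts are representation-finite \cite{HX}. Even for symmetric algebras and
equivalences of Morita type, the conjecture is open.

We first fix the terminology. Let $k$ be an algebraically closed field of
characteristic zero, and put $\cO=k[[t]]$ and $K=k((t))$. The number of
simple modules of a finite-dimensional algebra $A$ is denoted by $l(A)$. An
algebra $A$ without simple blocks is said to \emph{satisfy} (AR) if

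\smallskip
{\it $l(A)=l(B)$ for every algebra $B$ without simple blocks which is stably
equivalent of Morita type to $A$.}

\smallskip\noindent
By \cite{LZZ}, one may equally well count only the non-projective simple
modules. Thus (AR) is the Auslander--Reiten conjecture for stable
equivalences of Morita type starting at $A$. We call $A$ a \emph{symmetric
degeneration} of a $k$-algebra $C$ if there is a symmetric $\cO$-algebra
$\cA$, free of finite rank, such that
$$\cA/t\cA\simeq A\qquad\mbox{and}\qquad \cA\ot_{\cO}K\simeq C\ot_kK.$$
It is enough to have the second isomorphism over the algebraic closure of
$K$, since $t$ may be replaced by a root of $t$.

A degeneration can change the number of blocks, the number of simple modules
and the representation type. A stable equivalence between $A$ and $B$ can be
deformed along $\cA$, but the deformation of $B$ might acquire simple blocks,
and these are invisible in the stable category. So it is not formal to answer
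the following question.

\medskip
\noindent{\bf Question:} {\it If the conjecture holds for $C$, does it hold
for the degenerations of $C$?}

\medskip
Our main result answers this question for symmetric degenerations.

\begin{Theorem}\label{main}
Let $C$ be a symmetric $k$-algebra without simple blocks. If $C$ satisfies
{\rm (AR)}, then every symmetric degeneration of $C$ satisfies {\rm (AR)}.
\end{Theorem}

No condition is imposed on the second algebra $B$ or on the equivalence. If
$C$ does have simple blocks, we still obtain a bound for $l(B)$; see Theorem
\ref{general}. The theorem yields the following cases of the conjecture. The
definition of the Frobenius part is recalled in Section 5; a symmetric
algebra is its own Frobenius part.

\begin{Corollary}\label{cor}
Let $C$ be a symmetric $k$-algebra without simple blocks. Suppose that each
block of $C$ is representation-finite, or is a trivial extension, or has a
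grading $\bigoplus_{n\geq0}C_n$ with $C_0$ semisimple. Let $\Lambda$ be a
finite-dimensional $k$-algebra without simple blocks whose Frobenius part is
a symmetric degeneration of $C$. Then $\Lambda$ satisfies {\rm (AR)}.
\end{Corollary}

To prove the theorem, we attach to the equivalence an element $y\in A$ on
which a symmetrizing form takes the value $l(B)-l(A)$, and we show that the
differential of $y$ vanishes. This identity comes from the symmetries of
order four and six of the two ribbon graphs on a once-punctured torus. It is
an algebraic form of the relation between the boundary twist and twelve Dehn
twists, which also underlies Getzler's ``$1/12$-axiom'' in topological field
theory (see \cite{LS}) and is related to Chen's congruences for pairs of
elements of a finite group \cite{Ch}. We use no results from these subjects.

The plan of the paper is as follows. Section 2 collects notation and known
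facts. The element $y$ is constructed in Section 3. In Section 4 we prove
Theorem \ref{main} after two lemmas on deformations. Section 5 contains the
proof of Corollary \ref{cor} and some constructions of algebras to which the
theorem applies.

\section{Preliminaries}

In this section, we recall what is needed about symmetric algebras and stable
equivalences of Morita type.

Let $R$ be $\cO$ or a field of characteristic zero. Algebras over $R$ are
free of finite rank, modules are finitely generated, and $\ot$ means $\ot_R$.
We write $Z(A)$ for the centre of $A$ and $\HH_0(A)=A/[A,A]$. For an
$A$-bimodule $V$, we put $V^A=\{v\in V\mid av=va\mbox{ for all }a\in A\}$.

Let $A$ be symmetric with symmetrizing form $s$, and let $(a_i)$ and $(a^i)$
be dual bases for $(a,b)\mapsto s(ab)$. The tensor $\sum a_i\ot a^i$ is
symmetric, and
\begin{equation}\label{casimir}
\sum pa_iq\ot a^i=\sum a_i\ot qa^ip\qquad(p,q\in A).
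\end{equation}
For an $A$-bimodule $V$, we define
$$h:V\lra V^A,\qquad h(v)=\sum a_iva^i.$$
By (\ref{casimir}), this map vanishes on $[A,V]$. For $a,b\in A$ we have
\begin{equation}\label{higman}
s(h(a)b)=\tr(A\lra A,\ x\mapsto bxa)=s(ah(b)).
\end{equation}
Suppose that $R$ is a field. Then $s$ gives a perfect pairing between $Z(A)$
and $\HH_0(A)$. By (\ref{higman}), $h(A)$ lies in the socle of $A$, and hence
it is nilpotent if $A$ has no simple block. On a block $M_n(R)$ with
primitive idempotent $e$, the element $h(1)$ is the scalar $n/s(e)$. We shall
also use Higman's criterion \cite{Br2}: a homomorphism of modules over a
symmetric algebra, both free over $R$, factors through a projective module if
and only if it is the image under $h$ of an $R$-linear map.

Let $\Omega(A)$ be the quotient of $A\ot A$ by the $R$-span of the elements
\begin{equation}\label{relation}
ab\ot c-a\ot bc+ca\ot b\qquad(a,b,c\in A).
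\end{equation}
We write $a\,(db)\,c$ for the class of $ca\ot b$. With this notation the
Leibniz rule holds, and products may be rotated cyclically.

\begin{Lemma}\label{central}
Let $c\in Z(A)$. Then $c\,du=0$ in $\Omega(A)$ if $u$ is a commutator or an
idempotent.
\end{Lemma}
\begin{proof}
We have $c\,d(ab)=cb\,da+ca\,db=c\,d(ba)$. If $e^2=e$, then
$c\,de=2ce\,de$ and $ce\,de=2ce\,de$, so both elements are zero.
\end{proof}

Two algebras $A$ and $B$ over a field are \emph{stably equivalent of Morita
type} \cite{Br1} if there are bimodules $_AM_B$ and $_BN_A$, projective on
each side, such that
$$M\ot_BN\simeq A\oplus P,\qquad N\ot_AM\simeq B\oplus Q$$
with $P$ and $Q$ projective bimodules. The following facts are known.

\begin{Lemma}\label{known}
Let $M$ and $N$ be as above, over an algebraically closed field.

$(1)$ The non-simple blocks of $A$ and $B$ can be numbered as
$A_1,\dots,A_m$ and $B_1,\dots,B_m$ so that $A_jMB_j$ and $B_jNA_j$ define a
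stable equivalence of Morita type between $A_j$ and $B_j$.

$(2)$ If $A$ and $B$ have no simple blocks, then $M$ and $N$ may be chosen
without projective bimodule summands. In this case
$N\simeq\Hom_A(M,A)\simeq\Hom_{B^{\op}}(M,B)$ as bimodules.

$(3)$ If $A$ is symmetric, then so is $B$.

$(4)$ $l(B)-l(A)=\dim\HH_0(B)-\dim\HH_0(A)$.
\end{Lemma}
\begin{proof}
For (1) and (3), see \cite{Liu}. Statement (2) follows from (1) and
\cite[Corollary 3.1]{DMV}. Statement (4) comes from \cite{LZZ}, and we recall
the reason. The classes of idempotents span a subspace of $\HH_0(A)$ of
dimension $l(A)$. The Hattori--Stallings transfers defined by $M$ and $N$
respect these subspaces, and the transfers defined by $P$ and $Q$ have their
images in them. Hence the two quotients are isomorphic.
\end{proof}

{\it Remark:} By (1), an algebra without simple blocks satisfies (AR) if and
only if all its blocks do. Moreover, (AR) passes from $C$ to $C\ot_kL$ for
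any algebraically closed extension $L$ of $k$. Indeed, by (4), the existence
of a counterexample $(B,M,N)$ of given dimensions is a first-order statement
with parameters in $k$, and the theory of algebraically closed fields is
model complete.

\section{A closed element attached to an extension}

In this section, we construct the element $y$ and compute its class in
$\HH_0(A)$.

\begin{Definition}
{\rm Let $B$ be a symmetric $R$-algebra with symmetrizing form $s$, and let
$A$ be a unital subalgebra. We call $A\subseteq B$ a \emph{stable extension}
if the following hold:

(E1) The restriction of $s$ to $A$ is a symmetrizing form.

(E2) The $A$-bimodule $X=A^{\perp}$ is isomorphic to a finite sum
$\bigoplus_{\nu}Ae_{\nu}\ot e'_{\nu}A$, where $e_\nu$ and $e'_\nu$ are
idempotents of $A$.

(E3) The multiplication $B\ot_AB\lra B$ is a split epimorphism of
$B$-bimodules with projective kernel.}
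\end{Definition}

If $R$ is a field, then the bimodules $_AB_B$ and $_BB_A$ of a stable
extension define a stable equivalence of Morita type. Until Lemma
\ref{blocks} we use only (E1) and (E2). The symbols $a_i$, $a^i$ and $h$
always refer to $A$ and $s|_A$. Let $E:B=A\oplus X\lra A$ be the projection.

We apply Higman's criterion to the identity of the projective
$A\ot A^{\op}$-module $X$. Since $s$ identifies $X$ with its dual, we get a
tensor $\sum w_\alpha\ot w^\alpha\in X\ot X$ such that
\begin{equation}\label{dualbasis}
b-E(b)=\sum s(a^jw^\alpha a^ib)\,a_iw_\alpha a_j\qquad(b\in B).
\end{equation}
This says that $\sum a_iw_\alpha a_j\ot a^jw^\alpha a^i$ is the tensor dual
to the symmetric bilinear form on $X$. So the flipped tensor also satisfies
(\ref{dualbasis}). After averaging, we may assume that
\begin{equation}\label{flip}
\sum w_\alpha\ot w^\alpha=\sum w^\alpha\ot w_\alpha.
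\end{equation}

Put
$$\sum u\ot v:=1\ot1+\sum a_iw_\alpha\ot w^\alpha a^i\in B\ot_AB.$$
By (\ref{dualbasis}) and (\ref{flip}), we have
$\sum uE(vb)=b=\sum E(bu)v$ for all $b\in B$. It follows that
$\sum bu\ot v=\sum u\ot vb$. Thus we can define
$$T:B^A\lra Z(B),\quad T(c)=\sum ucv,\qquad
r:\HH_0(B)\lra\HH_0(A),\quad r(b)=\sum E(vbu).$$
They satisfy
\begin{equation}\label{T}
T(c)\in c+h(B)\quad(c\in B^A),\qquad s(T(c)b)=s(c\,r(b))\quad(c\in Z(A)).
\end{equation}
The map $r$ is the Hattori--Stallings trace of left multiplication on $B_A$.
In particular, for an idempotent $f\in B$, the class $r(f)$ is the rank of
the projective module $fB_A$.

For $x_1,\dots,x_n\in B$, define $\mu(x_1,\dots,x_n)\in A^{\ot n}$ by
$$\langle\mu(x_1,\dots,x_n),\,p_1\ot\cdots\ot p_n\rangle
=s(x_1p_1x_2p_2\cdots x_np_n)\qquad(p_i\in A),$$
where the pairing is given by $s$ in each factor. A cyclic permutation of the
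$x_i$ permutes the tensor factors cyclically. In Sweedler notation, we write
$$\begin{array}{ll}
\mu(w_\alpha,w_\beta)=f_1\ot f_2, &
\mu(w_\alpha,w_\beta,w_\gamma)=m_1\ot m_2\ot m_3,\\[2pt]
\mu(w^\alpha,w^\beta)=g_1\ot g_2, &
\mu(w^\alpha,w^\beta,w^\gamma)=n_1\ot n_2\ot n_3.
\end{array}$$
Sums below include the indices $\alpha,\beta,\gamma$. Note that
\begin{equation}\label{Eformula}
\mu(x,x')=\mu_1\ot\mu_2\quad\mbox{implies}\quad E(xpx')=s(\mu_1p)\mu_2
\qquad(p\in A).
\end{equation}

\begin{Lemma}\label{rank}
In $\HH_0(A)\ot\HH_0(A)$, we have
$$\sum f_2g_1\ot g_2f_1=\sum_\alpha\mu(w^\alpha,w_\alpha)
=\sum_\nu e_\nu\ot e'_\nu.$$
\end{Lemma}
\begin{proof}
By (\ref{casimir}), the map $\mu(w^\alpha,-):X\lra A\ot A$ is a bimodule
homomorphism for the outer actions. Formula (\ref{dualbasis}) says that
\begin{equation}\label{expand}
x=\sum_\alpha\mu(w^\alpha,x)_1\,w_\alpha\,\mu(w^\alpha,x)_2\qquad(x\in X).
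\end{equation}
So these maps and the $w_\alpha$ form a dual basis of the projective bimodule
$X$. Hence the middle term is the Hattori--Stallings rank of $X$, which is
the right-hand side. By (\ref{expand}) and (\ref{flip}), we have
$w_\alpha=\sum_\beta f_2w^\beta f_1$. Applying $\mu(w^\alpha,-)$ gives the
first equality.
\end{proof}

We now introduce three tensors:
$$\begin{array}{rl}
Z&=\sum\mu(w_\alpha,w_\beta,w^\alpha,w^\beta)
  =Z_1\ot Z_2\ot Z_3\ot Z_4,\\[2pt]
Y&=\sum m_1\ot n_3\ot m_2\ot n_1\ot m_3\ot n_2
  =Y_1\ot\cdots\ot Y_6,\\[2pt]
W&=\sum f_1\ot a_i\ot g_1\ot f_2a^ig_2.
\end{array}$$

\begin{Lemma}\label{symmetry}
$(1)$ The tensors $Z$ and $Y$ are invariant under cyclic permutation of their
factors.

$(2)$ $Z=Y_1\ot Y_2Y_3\ot Y_4\ot Y_5Y_6+W$.
\end{Lemma}
\begin{proof}
(1) The cyclic shift of $Z$ is $\sum\mu(w_\beta,w^\alpha,w^\beta,w_\alpha)$,
which equals $Z$ by (\ref{flip}). The tensor
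$\sum m_1\ot m_2\ot m_3\ot n_1\ot n_2\ot n_3$ is invariant under the exchange
of $m$ and $n$, by (\ref{flip}). It is also invariant under a simultaneous
cyclic permutation of the subscripts, by renaming $\alpha,\beta,\gamma$. So
it is invariant under $m_j\mapsto n_{j+2}$, $n_j\mapsto m_{j+2}$, with
subscripts modulo $3$. This substitution shifts $Y$ by one place.

(2) Let $p_1,\dots,p_4\in A$, and put $b=p_4w_\alpha p_1w_\beta p_2$ and
$b'=w^\alpha p_3w^\beta$. The pairing of $Z$ with $p_1\ot\cdots\ot p_4$ is
$\sum s(bb')$. By (\ref{dualbasis}),
$$s(bb')=s(E(b)E(b'))+\sum s(ba_iw_\gamma a_j)\,s(a^jw^\gamma a^ib').$$
By (\ref{Eformula}), the first term is
$s(f_1p_1)\,s(g_1p_3)\,s(p_4f_2p_2g_2)$, and its sum is the pairing with $W$.
The second term is
$$\sum s(m_1p_1)\,s(m_2p_2a_i)\,s(m_3a_jp_4)\cdot
s(n_1p_3)\,s(n_2a^j)\,s(n_3a^i).$$
Summing over $i$ and $j$, we get
$\sum s(m_1p_1)\,s(n_3m_2p_2)\,s(n_1p_3)\,s(m_3n_2p_4)$, as required.
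\end{proof}

Let $z$, $y_1$ and $y_0$ be the elements of $A$ obtained by multiplying the
factors of $Z$, $Y$ and $W$, respectively. Then $z=y_1+y_0$. Moreover,
$y_0=\sum f_1h(g_1f_2)g_2$, so Lemma \ref{rank} gives
\begin{equation}\label{y0}
y_0\equiv\sum_\nu h(e_\nu)e'_\nu\pmod{[A,A]}.
\end{equation}
We define
$$y:=z+2y_0=y_1+3y_0.$$
Once the tensor $\sum w_\alpha\ot w^\alpha$ is chosen, this construction
commutes with base change.

\begin{Proposition}\label{closed}
We have $dy=0$ in $\Omega(A)$.
\end{Proposition}
\begin{proof}
For $V=V_1\ot\cdots\ot V_n$, put $d_1V=(dV_1)V_2\cdots V_n\in\Omega(A)$. If
$V$ is cyclically invariant, the Leibniz rule gives
$d(V_1\cdots V_n)=n\,d_1V$. Thus Lemma \ref{symmetry} implies
$$\tfrac14\,dz=d_1Z=d_1Y+d_1W=\tfrac16\,dy_1+d_1W.$$
Since $z=y_1+y_0$, this means $dy=12\,d_1W$.

We have $d_1W=\sum h(g_1f_2)\,g_2\,df_1$. By (\ref{flip}) and the exchange of
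$\alpha$ and $\beta$, the sum is unchanged when $(f_1,f_2,g_1,g_2)$ is
replaced by $(g_2,g_1,f_2,f_1)$. The map $h$ has central values and kills
commutators, so
$$2\,d_1W=\sum h(f_2g_1)\,(g_2\,df_1+f_1\,dg_2)=\sum h(f_2g_1)\,d(g_2f_1).$$
By Lemmas \ref{central} and \ref{rank}, the last sum is
$\sum_\nu h(e_\nu)\,de'_\nu=0$.
\end{proof}

\begin{Proposition}\label{trace}
Suppose that $R$ is a field. Then, for every $c\in Z(A)$,
$$s(cy)=\tr\big(T(c)\,|\,\HH_0(B)\big)-\tr\big(c\,|\,\HH_0(A)\big),$$
where the central elements act by multiplication.
\end{Proposition}
\begin{proof}
Consider the endomorphism $\Theta(b)=c\sum vbu$ of
$$B/[A,B]=\HH_0(A)\oplus X/[A,X].$$
It factors through the quotient $\HH_0(B)$, and the induced endomorphism of
$\HH_0(B)$ is multiplication by $T(c)$. So $\tr\,\Theta$ is the first trace
in the statement. On the other hand,
$$\Theta(b)=cb+\Theta'(b),\qquad\Theta'(b)=c\sum w^\beta h(b)w_\beta.$$
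We compute the traces of the diagonal blocks of these two summands.

Multiplication by $c$ on $\HH_0(A)$ gives the second trace in the statement.
On $X/[A,X]\simeq\bigoplus e'_\nu Ae_\nu$, it has trace
$\sum s(h(e_\nu)ce'_\nu)=s(cy_0)$, by (\ref{higman}) and (\ref{y0}).

By (\ref{Eformula}) and Lemma \ref{rank}, the block of $\Theta'$ on
$\HH_0(A)$ is $a\mapsto\sum s(e_\nu h(a))\,ce'_\nu$. Its trace is
$\sum s(e_\nu h(ce'_\nu))=s(cy_0)$.

For the last block, (\ref{expand}) gives
$$x\equiv\sum_{l,\alpha}\xi_{l\alpha}(x)\,a_lw_\alpha\pmod{[A,X]},
\qquad\mbox{where}\quad\xi_{l\alpha}(b)=s(a^lw^\alpha h(b)).$$
The forms $\xi_{l\alpha}$ vanish on $A$ and on $[A,X]$. Therefore the block
of $\Theta'$ on $X/[A,X]$ has trace
\begin{align*}
\sum\xi_{l\alpha}(\Theta'(a_lw_\alpha))
&=\sum s(w_\alpha\,a^j\,w_\beta\,a^ia^l\,w^\alpha\,a_ic\,w^\beta\,a_ja_l)\\
&=\sum s(Z_1a^j)\,s(Z_2a^ia^l)\,s(Z_3a_ic)\,s(Z_4a_ja_l).
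\end{align*}
Summing over $j$, $l$ and $i$, in this order, we obtain
$s(Z_2cZ_3Z_4Z_1)=s(cz)$. Since $y=z+2y_0$, the formula follows.
\end{proof}

For a stable extension, the two traces can be evaluated block by block.

\begin{Lemma}\label{blocks}
Let $A\subseteq B$ be a stable extension over an algebraically closed field
$R$ of characteristic zero. Number the non-simple blocks as in Lemma
$\ref{known}(1)$, and let $\omega_j:Z(A)\lra R$ be the central character of
$A_j$. Choose one primitive idempotent in each simple block, say
$\varepsilon_1,\dots,\varepsilon_p$ for $A$ and $\eta_1,\dots,\eta_q$ for
$B$, and put
$$y_*=\sum_{i=1}^q\frac{r(\eta_i)}{s(\eta_i)}
-\sum_{i=1}^p\frac{\varepsilon_i}{s(\varepsilon_i)}\in\HH_0(A).$$
Then, for every $c\in Z(A)$,
$$s(cy)=s(cy_*)+\sum_{j=1}^m\big(l(B_j)-l(A_j)\big)\,\omega_j(c).$$
\end{Lemma}
\begin{proof}
A central element has a single eigenvalue on each block. On the block
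containing $\varepsilon_i$, the eigenvalue of $c$ is
$s(c\varepsilon_i)/s(\varepsilon_i)$. On the block containing $\eta_i$, the
eigenvalue of $T(c)$ is $s(c\,r(\eta_i))/s(\eta_i)$, by (\ref{T}). Since
$\HH_0$ of a simple block is one-dimensional, the simple blocks contribute
$s(cy_*)$ to the formula of Proposition \ref{trace}.

Let $U$ be a non-projective indecomposable summand of the $A$-$B$-bimodule
$A_jB_j$. Both $c$ and $T(c)$ act on $U$. Their difference lies in $h(B)$, so
its action factors through the projective bimodule $A\ot B$. Hence it is
nilpotent on $U$, and the eigenvalue of $T(c)$ on $B_j$ is $\omega_j(c)$. Now
apply Lemma \ref{known}(4) to $A_j$ and $B_j$.
\end{proof}

\section{Stable equivalences under degenerations}

In this section, we prove Theorem \ref{main}. We first replace a stable
equivalence by a stable extension, and then lift the extension to $\cO$. The
use of ring extensions for this purpose goes back to \cite{DMV}.

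\begin{Lemma}\label{extension}
Let $A$ and $B_0$ be $k$-algebras without simple blocks which are stably
equivalent of Morita type, and suppose that $A$ is symmetric. Then there is a
stable extension $A\subseteq B$ such that $B$ is Morita equivalent to $B_0$
and $h(B)$ is a nilpotent ideal of $B^A$.

If $A=\cA/t\cA$ for a symmetric $\cO$-algebra $\cA$, then the form $s$ of $B$
can be chosen so that $s|_A$ lifts to a symmetrizing form of $\cA$.
\end{Lemma}
\begin{proof}
Choose $M$ and $N$ as in Lemma \ref{known}(2), and put
$B=\End_{B_0^{\op}}(M)$. The right $B_0$-module $M$ is a progenerator, so $B$
is Morita equivalent to $B_0$. By Lemma \ref{known}(3), $B$ is symmetric. The
left action on $M$ gives a homomorphism $A\lra B$. With
$M^*=\Hom_{B_0^{\op}}(M,B_0)\simeq N$, we have
\begin{equation}\label{decomp}
B\simeq M\ot_{B_0}M^*\simeq A\oplus P,\qquad
B\ot_AB\simeq B\oplus(M\ot_{B_0}Q\ot_{B_0}M^*)
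\end{equation}
as $A$-bimodules and $B$-bimodules, respectively. The last summand is a
projective $B$-bimodule.

Fix a symmetrizing form $s_A$ of $A$, and use it for the moment to define
$h$. The ring $B^A$ is the endomorphism ring of the bimodule $M$. By Higman's
criterion, $h(B)$ is the ideal of those endomorphisms which factor through a
projective bimodule. So this ideal is independent of $s_A$, and it is
nilpotent because $M$ has no projective summand. The functor $-\ot_AM$ is an
equivalence from the stable category of $A$-bimodules to that of
$A$-$B_0$-bimodules. Therefore $B^A=Z(A)1_B+h(B)$.

Let $s$ be any symmetrizing form of $B$. Define a bimodule map $E_0:B\lra A$
by $s_A(aE_0(b))=s(ab)$. Every bimodule map $B\lra A$ has the form
$b\mapsto E_0(cb)$ with $c\in B^A$. As $A$ is a bimodule summand of $B$, there
is an element $c'\in B^A$ with $E_0(c')=1$. Writing $c'=c''1_B+h(b)$ with
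$c''\in Z(A)$, we get
$$1=c''E_0(1)+h(E_0(b)).$$
Since $h(A)$ is nilpotent, $E_0(1)$ is a central unit. Thus $s$ restricts to
a symmetrizing form of $A$, and $A\lra B$ is injective. This proves (E1), and
(E2) follows from (\ref{decomp}) by the Krull--Schmidt theorem. By (\ref{T}),
$T(1)$ is a unit. Hence $b\mapsto bT(1)^{-1}\sum u\ot v$ splits the
multiplication $B\ot_AB\lra B$, and (E3) follows from (\ref{decomp}).

Finally, let $\tilde s$ be a symmetrizing form of $\cA$. Its reduction is
$x\mapsto s(cx)$ for a unit $c\in Z(A)$. The element $T(c)=c+h(b)$ is a
central unit of $B$, and we replace $s$ by $x\mapsto s(T(c)x)$. By
(\ref{higman}), the new form restricts to $A$ as
$$x\longmapsto s(cx)+\tr(A\lra A,\ a\mapsto xaE(b)).$$
Both summands lift to trace forms on $\cA$. Their sum is non-degenerate
because its reduction is.
\end{proof}

The next lemma uses the standard obstruction argument of deformation theory
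\cite{Ge}.

\begin{Lemma}\label{lift}
In the second situation of Lemma $\ref{extension}$, there is a stable
extension $\cA\subseteq\cB$ over $\cO$ whose reduction modulo $t$ is
$A\subseteq B$ with its form $s$.
\end{Lemma}
\begin{proof}
By (E3), $B$ is a separable extension of $A$. So its Hochschild cohomology
relative to $A$ vanishes in positive degrees \cite{Ho}. This cohomology is
computed by the normalized complex, whose terms are $B^A$ and
$\Hom_{A\ot A^{\op}}(X^{\ot_An},B)$ for $n\geq1$.

By lifting the idempotents in (E2), we lift $X$ to a projective
$\cA$-bimodule $\cX$. Put $\cB=\cA\oplus\cX$. A multiplication on $\cB$
extending the bimodule structure is given by a bimodule map
$\cX\ot_{\cA}\cX\lra\cB$. The source is projective, so the multiplication of
$B$ lifts. Suppose that a lift is associative modulo $t^n$. Its associator,
divided by $t^n$, reduces to a normalized relative $3$-cocycle. This is the
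coboundary of a $2$-cochain, and the cochain lifts by projectivity.
Correcting the multiplication by $t^n$ times this lift, with the appropriate
sign, makes it associative modulo $t^{n+1}$. In the limit, $\cB$ is an
associative algebra.

Compose the projection $\cB\lra\cA$ with a symmetrizing form of $\cA$ lifting
$s|_A$. This gives a non-degenerate form $\lambda$ on $\cB$ lifting $s$. Its
Nakayama automorphism $\sigma$, defined by
$\lambda(bb')=\lambda(b'\sigma(b))$, fixes $\cA$ pointwise and is the
identity modulo $t$. Suppose that $\sigma$ is the identity modulo $t^n$. Then
$(\sigma-1)/t^n$ reduces to a derivation of $B$ vanishing on $A$. So it has
the form $b\mapsto bc-cb$ with $c\in B^A$. By (\ref{T}), we may subtract the
central element $T(c)$ and assume that $c\in h(B)$. Then $c$ lifts to some
$\tilde c\in h(\cB)\subseteq\cB^{\cA}$. Put $g=1+t^n\tilde c$. The form
$b\mapsto\lambda(bg)$ has Nakayama automorphism $b\mapsto g\sigma(b)g^{-1}$,
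which fixes $\cA$ and is the identity modulo $t^{n+1}$. In the limit, we
obtain a symmetrizing form of $\cB$ lifting $s$.

Condition (E1) can be checked modulo $t$. Condition (E2) holds because
$\cA^\perp\simeq\cB/\cA\simeq\cX$. The element $T(1)$ of $\cB$ is a unit, as
it is a unit modulo $t$. So $\cB\ot_{\cA}\cB\lra\cB$ splits. Its kernel is
free over $\cO$ and has projective reduction, and hence it is projective.
This proves (E3).
\end{proof}

We can now prove a more precise form of the main result. Let
$L=\bigcup_nk((t^{1/n}))$ be the algebraic closure of $K$, and let ${\rm val}$
be its valuation, with ${\rm val}(t)=1$.

\begin{Theorem}\label{general}
Let $(\cA,s)$ be a symmetric $\cO$-algebra such that $A=\cA/t\cA$ has no
simple block and $\cA\ot K= C\ot_kK$ for a $k$-algebra $C$. Assume that every
non-simple block of $C$ satisfies {\rm (AR)}. Choose one primitive idempotent
in each simple block of $C$, say $\varepsilon_1,\dots,\varepsilon_p$, and put
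$$\delta=-\sum_{i=1}^p{\rm val}(s(\varepsilon_i)).$$
Let $B$ be an algebra without simple blocks which is stably equivalent of
Morita type to $A$. Then $q:=l(B)-l(A)+p$ is non-negative, and $\delta$ is a
sum of $q$ positive integers. In particular, $l(B)\leq l(A)+\delta-p$, and
$l(B)=l(A)$ if $\delta\leq1$.
\end{Theorem}
\begin{proof}
Two symmetrizing forms of $\cA$ differ by a central unit, so $\delta$ does
not depend on $s$. By Lemmas \ref{extension} and \ref{lift}, we may assume
that there is a stable extension $\cA\subseteq\cB$ with form $s$ and
reduction $A\subseteq B$, and that $h(B)$ is nilpotent. Let $y\in\cA$ be the
element constructed in Section 3. Put $\cA_L=\cA\ot L$ and $\cB_L=\cB\ot L$.
Choose one primitive idempotent in each simple block of $\cB_L$, say
$\eta_1,\dots,\eta_{q'}$.

\smallskip
{\it Step 1: the class of $y$.} By the remark after Lemma \ref{known}, the
non-simple blocks of $\cA_L$ satisfy (AR). So the last sum in Lemma
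\ref{blocks} vanishes over $L$. As the pairing between $Z(\cA_L)$ and
$\HH_0(\cA_L)$ is perfect, we obtain
\begin{equation}\label{ygeneric}
y=\sum_{i=1}^{q'}\frac{r(\eta_i)}{s(\eta_i)}
-\sum_{i=1}^p\frac{\varepsilon_i}{s(\varepsilon_i)}
\qquad\mbox{in }\HH_0(\cA_L).
\end{equation}
Each $r(\eta_i)$ is the rank of a projective $\cA_L$-module. Hence it is
represented by an integral linear combination of idempotents of $C$.

Let $\lambda_i$ be the eigenvalue of $T(1)$ on the block containing $\eta_i$.
By (\ref{T}),
\begin{equation}\label{lambda}
s(r(\eta_i))=\lambda_i\,s(\eta_i).
\end{equation}
The element $T(1)-1$ is nilpotent modulo $t$, so
${\rm val}(\lambda_i-1)>0$. Applying $s$ to (\ref{ygeneric}) gives
$s(y)=\sum\lambda_i-p$, whose residue is $q'-p$. On the other hand, Lemma
\ref{blocks} over $k$, with $c=1$, shows that this residue is $l(B)-l(A)$.
Since $k$ has characteristic zero, $q'=q$.

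\smallskip
{\it Step 2: positivity.} Put $\delta_i=-{\rm val}(s(\eta_i))$. The left-hand
side of (\ref{lambda}) lies in $K$, so $\delta_i$ is an integer. Let $(b_j)$
and $(b^j)$ be dual bases of $\cB$. The element $\sum b_jb^j$ is nilpotent
modulo $t$, because $B$ has no simple block. So all its eigenvalues have
positive valuation. On the block containing $\eta_i$, its eigenvalue is a
positive integer divided by $s(\eta_i)$. Hence $\delta_i>0$. In the same way,
each summand $-{\rm val}(s(\varepsilon_i))$ of $\delta$ is a positive
integer.

\smallskip
{\it Step 3: differentiation.} Let $\partial=1\ot d/dt$ on $\cA_L=C\ot_kL$.
This is a derivation of rings, but it need not preserve $\cA$. We claim that
\begin{equation}\label{regular}
s(\partial y)\in\cO.
\end{equation}
Let $\nabla$ be the map that differentiates coordinates with respect to an
$\cO$-basis of $\cA$. Then $\nabla(\cA)\subseteq\cA$, and
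$\varphi=\partial-\nabla$ is $L$-linear. For $b,c\in\cA$, we have
$$b\varphi(c)-\varphi(bc)+\varphi(b)c=\nabla(bc)-b\nabla(c)-\nabla(b)c\in\cA.$$
Hence the $\cO$-linear map $\cA\ot\cA\lra L$, $a\ot b\mapsto s(a\varphi(b))$,
sends each element (\ref{relation}) into $\cO$. By Proposition \ref{closed},
$1\ot y$ is an $\cO$-linear combination of such elements. So
$s(\varphi(y))\in\cO$. Since $s(\nabla y)\in\cO$, the claim follows.

The derivation $\partial$ preserves $[\cA_L,\cA_L]$ and kills $C$. Writing a
prime for $d/dt$, we therefore deduce from (\ref{ygeneric}) and
(\ref{lambda}) that
$$t\,s(\partial y)=-\sum_{i=1}^q\lambda_i\,\frac{t\,s(\eta_i)'}{s(\eta_i)}
+\sum_{i=1}^p\frac{t\,s(\varepsilon_i)'}{s(\varepsilon_i)}.$$
For $0\neq x\in L$, the element $tx'/x$ is integral and has residue
${\rm val}(x)$. So the right-hand side has residue $\sum\delta_i-\delta$. By
(\ref{regular}), the left-hand side has residue zero. Hence
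$\delta=\delta_1+\cdots+\delta_q$.

This gives $q\leq\delta$, which is the stated inequality. If $\delta\leq1$,
then Step 2 forces $p=q=\delta$, and so $l(B)=l(A)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $A=\cA/t\cA$ be a symmetric degeneration of $C$. A simple block of $A$
would lift to a block of $\cA$ which is a matrix algebra over $\cO$, and this
would give a simple block of $C$. So $A$ has no simple block. All blocks of
$C$ satisfy (AR), and Theorem \ref{general} applies with $p=\delta=0$.
\end{proof}

{\it Remark:} (1) The proof shows that, in Theorem \ref{main}, the generic
fibre of $\cB$ has no simple block. This is the point that the stable
category alone does not detect.

(2) The hypothesis that the generic fibre is defined over $k$ is needed for
the existence of $\partial$. Our argument does not cover deformations whose
generic fibre varies with $t$. If $C$ is semisimple and $\delta>1$, it gives
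only the bound in Theorem \ref{general}.

\section{Algebras satisfying the conjecture}

In this section, we prove Corollary \ref{cor} and give some applications. We
begin with a supply of algebras $C$ for Theorem \ref{main}.

\begin{Proposition}\label{graded}
Let $C$ be an indecomposable non-simple symmetric $k$-algebra. Suppose that
there are a symmetrizing form $s_0$ and a derivation $D$ with
$s_0\circ D=\lambda s_0$ for some $0\neq\lambda\in k$. Then $C$ satisfies
{\rm (AR)}. This applies if $C$ is a trivial extension, or if
$C=\bigoplus_{n\geq0}C_n$ is graded with $C_0$ semisimple.
\end{Proposition}
\begin{proof}
By Lemma \ref{extension}, it is enough to consider a stable extension
$C\subseteq B$ in which $B$ has no simple block. Let $s$ be its form, and
write $s_0(x)=s(cx)$ with $c$ a central unit of $C$. Lemma \ref{blocks} gives
$$s_0(y)=(l(B)-l(C))\,\omega_1(c),\qquad\omega_1(c)\neq0.$$
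The map $a\,db\mapsto s_0(aD(b))$ is well defined on $\Omega(C)$. So
Proposition \ref{closed} gives $\lambda s_0(y)=s_0(Dy)=0$, and hence
$l(B)=l(C)$.

If $C$ is graded and has a symmetrizing form supported in a single non-zero
degree, we take for $D$ the Euler derivation. A trivial extension has such a
form in degree one. Suppose that $C=\bigoplus_{n\geq0}C_n$ with $C_0$
semisimple. The homogeneous components of a symmetrizing form are trace
forms, so they are central multiples of it. Since $Z(C)$ is local, one of
them is non-degenerate. If it were supported in degree zero, then $C=C_0$
would be simple.
\end{proof}

Let $\Lambda$ be a finite-dimensional $k$-algebra with Nakayama functor
$\nu$. A projective module $U$ is called \emph{$\nu$-stably projective} if
$\nu^iU$ is projective for all $i\geq0$. Let $e$ be an idempotent such that
$\add(\Lambda e)$ consists of these modules. The self-injective algebra
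$e\Lambda e$, which is unique up to Morita equivalence, is the
\emph{Frobenius part} of $\Lambda$; see \cite{MV2,HX}. The next lemma is the
Morita type version of Mart\'{\i}nez-Villa's reduction.

\begin{Lemma}\label{frobenius}
Let $\Lambda$ have no simple block. If its Frobenius part satisfies
{\rm (AR)}, then so does $\Lambda$.
\end{Lemma}
\begin{proof}
Let $\Gamma$ be an algebra without simple blocks which is stably equivalent
of Morita type to $\Lambda$, and choose $M$ and $N$ as in Lemma
\ref{known}(2). By \cite[Theorem 4.2]{DMV}, the Frobenius parts $e\Lambda e$
and $f\Gamma f$ are stably equivalent of Morita type. They have no simple
blocks. Indeed, such a block would come from an indecomposable projective
module $U\simeq\nu U$ with endomorphism ring $k$. The top and socle of $U$
are isomorphic, so $U$ would be simple, projective and injective. Hence
$l(e\Lambda e)=l(f\Gamma f)$.

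The isomorphisms in Lemma \ref{known}(2) show that $M\ot_\Gamma-$ and
$N\ot_\Lambda-$ commute with the Nakayama functors. So they preserve
$\nu$-stably projective modules. They also give
$\nu P\simeq P\ot_\Lambda\nu\Lambda\in\add({}_\Lambda P)$. Thus $_\Lambda P$
is $\nu$-stably projective, and so is $_\Gamma Q$ by symmetry (compare
\cite{HX}). It follows that the two functors induce inverse equivalences
between the categories of projective modules modulo the $\nu$-stably
projective ones. Counting indecomposable objects, we get
$l(\Lambda)-l(e\Lambda e)=l(\Gamma)-l(f\Gamma f)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Each block of $C$ satisfies (AR), by Proposition \ref{graded} or by
Mart\'{\i}nez-Villa's theorem that stable equivalences of
representation-finite algebras preserve the number of non-projective simple
modules \cite{MV1}. Now apply Theorem \ref{main} and Lemma \ref{frobenius}.
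\end{proof}

The following proposition gives two ways of producing degenerations.

\begin{Proposition}\label{constructions}
$(1)$ Let $C$ be a symmetric algebra without simple blocks which satisfies
{\rm (AR)}, and let $S$ be a symmetric degeneration of a semisimple algebra.
Then $S\ot_kC$ satisfies {\rm (AR)}.

$(2)$ Let $\Lambda$ be a symmetric $k[[x]]$-algebra, free of finite rank,
such that $\Lambda[x^{-1}]$ is semisimple. For every $n\geq2$, the algebra
$\Lambda/x^n\Lambda$ is a symmetric degeneration of a product of matrix
algebras over $k[\epsilon]/(\epsilon^n)$. In particular, it satisfies
{\rm (AR)}.
\end{Proposition}
\begin{proof}
(1) Tensoring the given family with $C$, we see that $S\ot_kC$ is a symmetric
degeneration of a product of matrix algebras over $C$. This product satisfies
(AR), so Theorem \ref{main} applies.

(2) Put $\cA=\Lambda\ot_{k[[x]]}\cO[\epsilon]/(\epsilon^n)$, where $x$ is
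sent to $t+\epsilon$. This is a symmetric $\cO$-algebra with reduction
$\Lambda/x^n\Lambda$. The algebra $\cA\ot L$ is free over
$L[\epsilon]/(\epsilon^n)$, and modulo $\epsilon$ it is a product of matrix
algebras over $L$. By lifting matrix units, we see that it is the
corresponding product of matrix algebras over $L[\epsilon]/(\epsilon^n)$.
Corollary \ref{cor} now applies.
\end{proof}

We close with an example showing that the degenerations in Corollary
\ref{cor} go beyond the graded algebras from which they arise.

\smallskip
\noindent{\bf Example:} Let $g=u^2v^2+u^5+v^5$ and
$$A=k[[u,v]]/\big(g,\ (u-v)^6\big).$$
The ring $k[[u,v]]/(g)$ is reduced. It is free of rank $4$ over $k[[u-v]]$
and is generated by one element, so it is symmetric over $k[[u-v]]$. By
Proposition \ref{constructions}(2), the $24$-dimensional algebra $A$ is a
symmetric degeneration of $(k[\epsilon]/(\epsilon^6))^4$, and it satisfies
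(AR).

We claim that every derivation of $A$ is nilpotent. Let $\mathfrak m=(u,v)$.
In characteristic zero, a derivation preserves the radical of $A$. So it
lifts to a derivation $\xi$ of $k[[u,v]]$ with
$\xi(\mathfrak m)\subseteq\mathfrak m$ and
$\xi(g)\equiv\rho g\pmod{\mathfrak m^6}$ for some power series $\rho$. The
terms of degree four show that the linear part of $\xi$ is
$\alpha u\,\partial_u+\beta v\,\partial_v$ with $2\alpha+2\beta=\rho(0)$. The
coefficients of $u^5$ and $v^5$ give $5\alpha=5\beta=\rho(0)$. Hence
$\alpha=\beta=0$ and $\xi(\mathfrak m)\subseteq\mathfrak m^2$, which proves
the claim.

Thus $A$ has no non-trivial $\mathbb Z$-grading, and Proposition \ref{graded}
does not apply to it. By Lemma \ref{frobenius}, every algebra without simple
blocks whose Frobenius part is $A$ also satisfies (AR).

\end{document}
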